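\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\real}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\VN}{\mathbb V_N}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\tH}{\widetilde H}
\newcommand{\dk}{{\tt d}_\kappa}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal convergence of the adaptive local basis method]{Optimal exponential convergence of the adaptive local basis discontinuous Galerkin method for Schr\"odinger and Kohn--Sham eigenvalue problems}
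\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adaptive local basis (ALB) method discretizes a Schr\"odinger operator by taking the lowest $N$ eigenfunctions on an extended element, restricting them to the element, and coupling the pieces by an interior penalty. We prove that the method converges exponentially. If the extended element is $R$ times as wide as the element and $N^{1/d}\gtrsim R^3$, the errors in eigenvalues, eigenfunctions and density matrices per unit volume are at most $\exp(-cN^{1/d}\log R)$. The potential need not be smooth and may have Coulomb singularities. The constants are independent of the size of the system, and the bounds for eigenvalues and density matrices need no spectral gap. The rate is sharp up to the value of $c$. A suitable choice of $R$ gives $\exp(-cN^{1/d}\log N)$, and we show that no basis with $N$ functions per element approximates the eigenfunctions at a better rate. A main step is a polynomial inverse inequality for the ALB spaces. We also prove exponential convergence of the self-consistent method for the all-electron Kohn--Sham equations at positive temperature, without convexity, uniqueness or nondegeneracy assumptions.
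\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a periodic box in dimension $d\le3$, and let $V$ be a real potential. We study the numerical solution of
\begin{equation}\label{eq:problem}
Hu:=-\Delta u+Vu=\lambda u\qquad\text{in }\Omega .
\end{equation}
In Kohn--Sham density functional theory one needs all the eigenfunctions below a given energy. Their number grows with the volume, and they have cusps at the nuclei. The basic question about a discretization is therefore how many basis functions per unit volume it needs to reach a given accuracy.

The adaptive local basis (ALB) of Lin, Lu, Ying and E \cite{LLYE} was designed to make this number small. One divides $\Omega$ into elements and solves \eqref{eq:problem} on a neighborhood of each element, with an artificial boundary condition. The lowest $N$ local eigenfunctions are restricted to the element and used in a discontinuous Galerkin (DG) method. This construction underlies the large-scale code DGDFT \cite{HLY}, and it is very accurate in practice. The purpose of this paper is to prove that it converges and to determine the rate.

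\subsection{Previous work on error estimates}

The ALB functions are complete on each element as $N\to\infty$, as noted in \cite{LLYE}. Residual a posteriori estimates were developed by Kaye, Lin and Yang \cite{KLY} and by Lin and Stamm \cite{LS1,LS2}. The paper \cite{LS2}, which is our starting point, names two missing pieces of theory for non-polynomial bases: inverse inequalities and an a priori error analysis. The inverse constant determines the penalty parameter, and in \cite{LS1,LS2} it is computed numerically. Li and Lin \cite{LiLin} identified the optimal discontinuous basis through the singular values of the spectral projector restricted to an element, and observed that these decay rapidly. To our knowledge, neither a convergence rate nor a bound on the inverse constant has been proved for the ALB method.

Rates for classical discretizations depend on regularity. Planewave approximations of Kohn--Sham models are analyzed by Canc\`es, Chakir and Maday \cite{CCM}. Maday and Marcati \cite{MM} obtain exponential convergence for weighted analytic potentials, using $hp$ meshes graded toward the singularities.

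Exponential rates without regularity are known for the local solutions of one fixed elliptic equation, approximated in optimal spaces. This theory was begun by Babu\v ska and Lipton \cite{BL} and improved by Ma \cite{Ma}. The rate is now known to be $\exp(-cN^{1/(d-1)})$; see Hauck, Ma and Peterseim \cite{HMP} and the references there. That setting differs from ours in two ways. The ALB functions are not defined by an optimality property, and one space has to serve a whole interval of energies. Theorem~\ref{thm:lower} shows that the exponent $1/(d-1)$ is then impossible. Other related results are the bound $\exp(-cN^{1/d})$ for singular values of differences of Schr\"odinger semigroups \cite{HKNSV} and, for $V=0$ and $d=1$, the theory of Fourier extension \cite{Huy} and Widom's asymptotics for time-frequency limiting operators \cite{Widom}.

\subsection{Contribution}

Take the element width as the unit of length, and let $R$ be the width of the extended element. The choice in \cite{LS2} is $R=3$. Our main result, Theorem~\ref{thm:main}, bounds the error of the ALB method by
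\begin{equation}\label{eq:rate}
\exp\bigl(-cN^{1/d}\log R\bigr)\qquad\text{whenever }N^{1/d}\ge C_0R^3 .
\end{equation}
The bound holds for eigenvalues, eigenfunctions and density matrices per unit volume, in an energy window that grows with $N$. There are no spurious eigenvalues in this window. We only assume that multiplication by $V$ is bounded from $H^1$ to $L^2$ on each element. Bare Coulomb singularities are allowed, at arbitrary positions and without mesh refinement. The constants do not depend on the size of $\Omega$.

The dependence on both $N$ and $R$ in \eqref{eq:rate} is sharp. With $R$ of order $N^{1/(3d)}$, the method reaches accuracy $\eps$ with
\[
N\asymp\Bigl(\frac{\log(1/\eps)}{\log\log(1/\eps)}\Bigr)^{d}
\]
functions per element. No choice of local spaces does better in the worst case, even one made with knowledge of the exact eigenfunctions (Theorem~\ref{thm:lower} and Corollary~\ref{cor:optimal}). Theorem~\ref{thm:KS} extends exponential convergence to the nonlinear Kohn--Sham equations, where the basis itself depends on the unknown density.

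The proof has three main ingredients. The first is an explicit approximation bound, obtained from finite propagation speed. The second is a Carleman argument in $d+1$ variables, which produces the factor $\log R$. The third is an inverse inequality, which shows that a penalty polynomial in $N$ suffices.

Several of the tools are classical. The use of finite propagation speed in spectral theory goes back to Cheeger, Gromov and Taylor \cite{CGT}, and the shifted cosine filter appears in Friedman and Tillich \cite{FT}. Lifting sums of eigenfunctions to one more variable is the method of Jerison and Lebeau \cite{JL}. Convexified Carleman weights are standard, see \cite{KT}, and our treatment of Cauchy data follows \cite{ARRV}. For Laplace eigenfunctions on balls, local inverse inequalities were proved by Donnelly and Fefferman \cite{DF}; see also \cite{DM}. The version needed here concerns sums of eigenfunctions, singular potentials and cubes.

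\subsection{Outline}

Section~\ref{sec:prelim} defines the ALB spaces and proves the inverse inequality. Section~\ref{sec:eig} contains the upper and lower error bounds for \eqref{eq:problem}. Section~\ref{sec:KS} treats the Kohn--Sham equations, and Section~\ref{sec:concl} concludes.

\section{Preliminary results}\label{sec:prelim}

\subsection{Mesh, broken spaces and potentials}

Let $d\in\{1,2,3\}$ and $\Omega=\real^d/\ell\mathbb Z^d$, where $\ell\ge2$ is an integer. Let $\cK$ be the partition of $\Omega$ into open unit cubes. Functions on $\Omega$ are also viewed as periodic functions on $\real^d$. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the scalar product and norm of $L^2(D)$, and omit $D$ when it is the whole domain. The space $H^2(\cK)$ consists of the functions that are $H^2$ on every element. On the face between $\kappa$ and $\kappa'$ we put $\jmp v=v|_\kappa n_\kappa+v|_{\kappa'}n_{\kappa'}$, with outward normals $n_\kappa,n_{\kappa'}$.

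Let $\cM$ be the Banach space of real potentials for which
\[
\|V\|_\cM=\max_{\kappa\in\cK}\ \sup_{0\ne\phi\in H^1(\kappa)}\frac{\|V\phi\|_\kappa}{\|\phi\|_{H^1(\kappa)}}
\]
is finite. It contains $L^\infty(\Omega)$. For $d=3$ it contains $L^3(\Omega)$, by Sobolev's inequality. It also contains the Coulomb singularity $|x-x_0|^{-1}$, with a bound uniform in $x_0$, by Hardy's inequality.

Suppose $\|V\|_\cM\le M$. Then $|(V\phi,\phi)_\kappa|\le\frac14\|\phi\|_{H^1(\kappa)}^2+M^2\|\phi\|_\kappa^2$. Adding a constant to $V$ only shifts the exact and discrete spectra. We add $M^2+2$ and enlarge $M$. Thus we assume throughout that $M\ge2$ and that, for all $\kappa\in\cK$ and $\phi\in H^1(\kappa)$,
\begin{equation}\label{eq:V}
\|V\phi\|_\kappa\le M\|\phi\|_{H^1(\kappa)},\qquad
\|\nabla\phi\|_\kappa^2+(V\phi,\phi)_\kappa\ge\tfrac34\|\phi\|_{H^1(\kappa)}^2+\|\phi\|_\kappa^2 .
\end{equation}
Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $M$, and may change from line to line. The operator $H$ is self-adjoint on $H^2(\Omega)$, with $H\ge1$ and $\|z\|_{H^2(\Omega)}\le C\|Hz\|$. Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$.

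\subsection{Adaptive local basis and projections}

Fix an integer $b\ge1$, the buffer width, and put $R=2b+1$. The extended element $\tk\subset\real^d$ is the cube of side $R$ concentric with $\kappa$. Let $\tH$ be the operator $-\Delta+V$ on $\tk$ with periodic boundary conditions, as in \cite{LLYE,LS2}. Dirichlet or Neumann conditions are allowed as well. Denote its eigenvalues by $\widetilde\lambda_1\le\widetilde\lambda_2\le\cdots$.

The space $\VN(\kappa)$ is spanned by the restrictions to $\kappa$ of the first $N$ eigenfunctions of $\tH$, with any choice in case of a tie. No other functions, such as constants, are added. Let $\VN=\bigoplus_\kappa\VN(\kappa)\subset H^2(\cK)$, and let $\Pi_N$ be the $L^2$-orthogonal projection onto $\VN$. We use the abbreviations
\[
p=N^{1/d},\qquad K=p/R .
\]
The number $p$ plays the role of a polynomial degree. By \eqref{eq:V} and min-max comparison with the Neumann and Dirichlet Laplacians on $\tk$,
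\begin{equation}\label{eq:weyl}
\widetilde\lambda_{N+1}\ge\tfrac34\pi^2\lfloor p\rfloor^2R^{-2}\ge K^2,\qquad \widetilde\lambda_N\le CK^2\qquad\text{for }p\ge R .
\end{equation}

\subsection{Propagation of smallness}

Put $n=d+1$, $X=(x,y)\in\real^d\times\real$ and
\[
L=-\Delta_X+V(x).
\]
In this subsection $V$ is any function on $\real^d$ that satisfies \eqref{eq:V} on each cube of the unit grid. By Fubini's theorem, $\|VW\|\le M\|W\|_{H^1(\real^n)}$, and $L$ is coercive on $H^1(\real^n)$.

Weak solutions of $Lw=0$ belong to $H^2_{\rm loc}$. Testing with $\chi^2w$, for a cutoff function $\chi$, gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|\chi w\|_{H^1}\le2\|w\nabla\chi\| .
\end{equation}
We use two consequences. First, if $\chi$ varies smoothly across a shell of width comparable to $s$, then the norm of $L(\chi w)=-2\nabla\chi\cdot\nabla w-w\Delta\chi$ on that shell is at most $Cs^{-2}$ times the norm of $w$ on a proportionally wider shell. Second, if $Lw=0$ in the ball $B(X_0,s)$ and $s\le1$, then
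\begin{equation}\label{eq:interior}
\|w\|_{H^2(B(X_0,s/2))}\le Cs^{-2}\|w\|_{B(X_0,s)} .
\end{equation}

\begin{lem}[Carleman estimate]\label{lem:carleman}
Let $r=|X-X_0|$, $0<s_1<s_2$ and $\sigma=1+4M^2s_2^2$. If $w\in H^2(\real^n)$ has compact support in $\{s_1<r<s_2\}$, then for every $\tau\in\real$,
\[
\|r^{\tau-1}w\|\le2\exp\bigl(\tfrac\sigma2\log^2(s_2/s_1)\bigr)\,\|r^{\tau+1}Lw\| .
\]
\end{lem}

\begin{proof}
We may assume that $w$ is smooth. Set
\[
t=\log r,\qquad\varphi(t)=\tau t+\tfrac\sigma2(t-\log s_2)^2,\qquad W=e^\varphi w,\qquad z=r^{(n-2)/2}W .
\]
Let $\mathsf A=(-\Delta_{S^{n-1}}+(n-2)^2/4)^{1/2}$ and $D_\pm=\partial_t-\varphi'\pm\mathsf A$. The operators $D_\pm$ commute, and $e^\varphi r^{(n+2)/2}\Delta w=D_+D_-z$. Integration by parts in $L^2(\real\times S^{n-1})$ gives
\[
\|D_\pm\zeta\|^2=\|\partial_t\zeta\|^2+\|(\varphi'\mp\mathsf A)\zeta\|^2+\sigma\|\zeta\|^2 .
\]
Use this identity for both orderings of the factors, and then once more:
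\[
\|D_+D_-z\|^2\ge\tfrac\sigma2\bigl(\|D_+z\|^2+\|D_-z\|^2\bigr)\ge\sigma\bigl(\|\partial_tz\|^2+\|\mathsf Az\|^2\bigr)+\sigma^2\|z\|^2 .
\]
In Euclidean variables this reads
\[
J^2:=\sigma\|\nabla W\|^2+\sigma^2\|W/r\|^2\le\|re^\varphi\Delta w\|^2 .
\]
The potential contributes
\[
\|re^\varphi Vw\|^2\le M^2s_2^2\bigl(\|\nabla W\|^2+s_2^2\|W/r\|^2\bigr)\le J^2/4 .
\]
Hence $\|W/r\|\le J\le2\|re^\varphi Lw\|$. On the support of $w$, the quotient $e^\varphi/r^\tau$ lies between $1$ and the exponential in the statement.
\end{proof}

\begin{lem}\label{lem:prop}
Let $D\subset\real^n$ be bounded, open and connected, let $D_0\subset D$ be a ball, and let $D_1\Subset D$. There are $\alpha\in(0,1)$, depending only on these sets, and $C$, depending also on $M$, with the following property. For all $X_0\in\real^n$ and $s>0$, every solution of $Lw=0$ in $X_0+sD$ satisfies
\[
\|w\|_{X_0+sD_1}\le e^{C(1+s^2)}\,\|w\|_{X_0+sD_0}^{\alpha}\,\|w\|_{X_0+sD}^{1-\alpha}.
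\]
\end{lem}

\begin{proof}
Consider first concentric balls $B_s,B_{2s},B_{4s}$. Take $\chi$ supported in $\{s/2<r<7s/2\}$ and equal to one on $\{3s/4\le r\le3s\}$. Lemma~\ref{lem:carleman}, applied to $\chi w$ with exponent $-\tau\le0$, gives
\[
\|w\|_{B_{2s}}\le e^{C(1+s^2)}\bigl(4^\tau\|w\|_{B_s}+(2/3)^\tau\|w\|_{B_{4s}}\bigr).
\]
Choose $6^\tau=\|w\|_{B_{4s}}/\|w\|_{B_s}$, or let $\tau\to\infty$ if the denominator vanishes. This proves the claim with $\alpha=\log(3/2)/\log6$.

In general, cover $\overline{D_1}$ by finitely many small balls and join each of them to $D_0$ by a chain of balls. Choose the chains so that each ball lies in the double of its predecessor and has its fourfold dilate in $D$. Then iterate the concentric estimate.
\end{proof}

\subsection{Local scaling constants}

Following \cite{LS1}, define the inverse constant
\[
\dk=\sup_{0\ne v\in\VN(\kappa)}\frac{\|\nabla v\cdot n_\kappa\|_{\partial\kappa}}{\|v\|_{H^1(\kappa)}} .
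\]
(The denominator in \cite{LS1} is an equivalent norm.) A unit vector in the span of the local eigenfunctions can be exponentially small on $\kappa$. An inverse inequality on $\tk$ therefore gives no useful bound on $\dk$. The next result shows that $\dk$ nevertheless grows only polynomially.

\begin{prop}[Inverse inequality]\label{prop:inverse}
There is an exponent $q$, depending only on $d$, such that for $p\ge R$,
\[
\|v\|_{H^2(\kappa)}\le Cp^{q}\|v\|_\kappa\qquad\forall v\in\VN(\kappa).
\]
In particular $\dk\le Cp^q$. Moreover, $\dim\VN(\kappa)=N$.
\end{prop}

\begin{proof}
Center $\kappa$ at the origin. Let $\widetilde v\ne0$ be a combination of the first $N$ eigenfunctions of $\tH$, and let $v=\widetilde v|_\kappa$. Extend $V|_{\tk}$ and the eigenfunctions to $\real^d$, by periodicity or by reflection according to the boundary condition. This preserves \eqref{eq:V}. The function
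\[
w(\cdot,y)=\tH^{-1/2}\sinh(y\tH^{1/2})\,\widetilde v
\]
is odd in $y$, solves $Lw=0$ in $\real^n$, and satisfies $\partial_yw(\cdot,0)=\widetilde v$. Fix $X_0=(x_0,0)$ with $x_0\in\overline\kappa$, and put $\nu(s)=\|w\|_{B(X_0,s)}$. The exponents $\alpha$, $\alpha_i$ and $a_i$ below depend only on $d$.

\emph{Step 1: doubling at unit scale.}
By \eqref{eq:weyl},
\[
|y|\,\|\widetilde v\|_{\tk}\le\|w(\cdot,y)\|_{\tk}\le e^{CK|y|}\|\widetilde v\|_{\tk}.
\]
For $2R\le s\le4R$, the ball $B(X_0,s)$ contains $\tk\times(0,1)$. The ball $B(X_0,2s)$ is covered by a bounded number of copies of $\tk\times(-8R,8R)$. Hence the doubling index $\mathcal N(s)=\log(\nu(2s)/\nu(s))$ is at most $Cp$ for these $s$.

Lemma~\ref{lem:prop} shows that $\nu(s)>0$ for all $s>0$, and that
\[
\alpha\,\mathcal N(s)\le(1-\alpha)\,\mathcal N(2s)+C(1+s^2).
\]
At most $\log_2(4R)$ iterations, together with $R\le p$, give
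\begin{equation}\label{eq:doubling}
\log\bigl(\nu(4)/\nu(1)\bigr)\le Cp^{a_1}.
\end{equation}

\emph{Step 2: an estimate at every small scale.}
Put $h(s)=\nu(s)+\|v\|_\kappa$. We claim that
\begin{equation}\label{eq:recursion}
h(s)\le C\|v\|_\kappa^{\alpha_2}\,h(4s)^{1-\alpha_2},\qquad0<s\le1 .
\end{equation}
Let $X_1=((1-s/2)x_0,0)$ and $B=B(X_1,s/4)$. Then $|X_1-X_0|\le s/2$, and $B\cap\{y=0\}\subset\kappa\times\{0\}$. The function $w_+=w\mathbf 1_{\{y>0\}}$ belongs to $H^1(B)$ and solves $Lw_+=-v\otimes\delta_0$ in $B$.

Let $z\in H_0^1(B)$ solve the same equation. Coercivity and the trace inequality in $\real^n$ give $\|z\|_{H^1(B)}\le C\|v\|_\kappa$, uniformly in $s$. Now $w_+-z$ solves the homogeneous equation in $B$ and equals $-z$ in the lower half of $B$. Apply Lemma~\ref{lem:prop} with the small ball in that half. Since $w$ is odd, we obtain
\[
\|w\|_{B(X_1,s/8)}\le C\|v\|_\kappa^{\alpha_1}h(4s)^{1-\alpha_1}.
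\]
Apply Lemma~\ref{lem:prop} again, to the balls of radii $s/8$, $2s$ and $3s$ about $X_1$. The second contains $B(X_0,s)$ and the third lies in $B(X_0,4s)$. This proves \eqref{eq:recursion}.

\emph{Step 3: iteration.}
By \eqref{eq:recursion}, $v\ne0$. This proves the statement about the dimension, and we may normalize $\|v\|_\kappa=1$. Combining \eqref{eq:doubling} with \eqref{eq:recursion} at $s=1$ gives $\log h(1)\le Cp^{a_1}$. Iterating \eqref{eq:recursion} gives
\[
\log h(4^{-j})\le C+C(1-\alpha_2)^jp^{a_1}.
\]
Take the least $j$ with $(1-\alpha_2)^jp^{a_1}\le1$. The radius $s=4^{-j}$ is independent of $x_0$, satisfies $s\ge p^{-a_2}/4$, and gives $\nu(s)\le C$.

All $y$-derivatives of $w$ solve the same equation as $w$. Three applications of \eqref{eq:interior} bound $\partial_yw$ and $\partial_y^2w$ in $H^2(B(X_0,s/8))$ by $Cs^{-6}$. The trace inequality in $y$ then bounds $\widetilde v$ in $H^2(\{|x-x_0|<s/16\})$ by $Cs^{-7}$. Since $Cs^{-d}$ such sets cover $\kappa$, the result follows.
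\end{proof}

\section{Eigenvalue problem}\label{sec:eig}

We use the symmetric interior penalty form \cite{Arnold}, written as in \cite{LS2}:
\begin{align*}
a(w,v)={}&\sum_{\kappa\in\cK}\bigl[(\nabla w,\nabla v)_\kappa+(Vw,v)_\kappa\bigr]\\
&+\tfrac12\sum_{\kappa\in\cK}\bigl[-(\nabla w,\jmp v)_{\partial\kappa}-(\jmp w,\nabla v)_{\partial\kappa}+\gamma_\kappa(\jmp w,\jmp v)_{\partial\kappa}\bigr].
\end{align*}
The discrete Hamiltonian $H_N$ on $\VN$ is defined by $(H_Nw,v)=a(w,v)$. Its eigenvalues are $\lambda_{1,N}\le\lambda_{2,N}\le\cdots$, with $\lambda_{j,N}=\infty$ for $j>\dim\VN$. Functions of $H_N$ are extended by zero on $\VN^\perp$.

Fix $q_1\ge2q+1$, and assume that
\begin{equation}\label{eq:penalty}
\max\{2\dk^2,\,p\}\le\gamma_\kappa\le p^{q_1}.
\end{equation}
By Proposition~\ref{prop:inverse}, the computable choice $\gamma_\kappa=\max\{2\dk^2,p\}$ satisfies \eqref{eq:penalty} for large $p\ge R$. Constants may from now on depend on $q_1$. Define
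\[
\tnorm v^2=\sum_{\kappa}\bigl[\|v\|_{H^1(\kappa)}^2+\gamma_\kappa\|\jmp v\|_{\partial\kappa}^2\bigr],\qquad
\tnorm v_+^2=\tnorm v^2+\sum_\kappa\gamma_\kappa^{-1}\|\nabla v\cdot n_\kappa\|_{\partial\kappa}^2 .
\]

\begin{lem}\label{lem:coercive}
For $w,v\in H^2(\cK)$ we have $|a(w,v)|\le C\tnorm w_+\tnorm v_+$. If also $w\in H^2(\Omega)$, then $a(w,v)=(Hw,v)$. For $v\in\VN$,
\[
a(v,v)\ge\tfrac14\tnorm v^2+\|v\|^2,\qquad\tnorm v_+^2\le\tfrac32\tnorm v^2 .
\]
\end{lem}

\begin{proof}
The first two statements follow from the Cauchy--Schwarz inequality and integration by parts. For $v\in\VN$, argue as in \cite{LS1}:
\[
|(\nabla v,\jmp v)_{\partial\kappa}|\le\dk\|v\|_{H^1(\kappa)}\|\jmp v\|_{\partial\kappa}\le\tfrac12\|v\|_{H^1(\kappa)}^2+\tfrac{\gamma_\kappa}4\|\jmp v\|_{\partial\kappa}^2 .
\]
Together with \eqref{eq:V}, this gives coercivity. The last inequality follows from $\gamma_\kappa\ge2\dk^2$.
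\end{proof}

In particular $H_N\ge1$. Min-max comparison with the decoupled Neumann problems on the elements shows that
\begin{equation}\label{eq:count}
\#\{j:\lambda_j\le t\}+\#\{j:\lambda_{j,N}\le t\}\le C|\Omega|\,t^{d/2},\qquad t\ge1 .
\end{equation}

\subsection{Approximation of eigenfunctions}

Let $P_E$ be the spectral projector of $H$ for $(-\infty,E]$. Our first estimate has no unknown constants and holds for every $N$.

\begin{thm}\label{thm:filter}
Let $\Lambda\le\widetilde\lambda_{N+1}$ on the element $\kappa$. If $Hu=\lambda u$ with $\lambda\le\Lambda$, then
\[
\|u-\Pi_Nu\|_\kappa\le\frac{\|u\|_{\tk}}{\cosh(b\sqrt{\Lambda-\lambda})}.
\]
If $E\le\Lambda\le\widetilde\lambda_{N+1}$ on every element, then
\[
\|(1-\Pi_N)P_E\|\le\frac{R^{d/2}}{\cosh(b\sqrt{\Lambda-E})}.
\]
\end{thm}

\begin{proof}
Let $\phi(\lambda)=\cos(b\sqrt{\lambda-\Lambda})$. This is an entire function. It is bounded by one for $\lambda\ge\Lambda$ and equals $\cosh(b\sqrt{\Lambda-\lambda})$ for $\lambda\le\Lambda$. We claim that
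\begin{equation}\label{eq:local}
\phi(H)z=\phi(\tH)(z|_{\tk})\quad\text{on }\kappa,\qquad z\in L^2(\Omega).
\end{equation}
For $g\in C_c^\infty(\kappa)$, solve
\[
\psi_{tt}-\Delta\psi=(\Lambda-V)\psi\quad\text{on }\real^d,\qquad\psi(0)=g,\quad\psi_t(0)=0 .
\]
Multiplication by $\Lambda-V$ is bounded from $H^1$ to $L^2$ and does not enlarge supports. Picard iteration in Duhamel's formula therefore converges in $C([0,b];H^1)\cap C^1([0,b];L^2)$, and $\psi(t)$ is supported within distance $t$ of the support of $g$. So $\psi(t)$ has compact support in $\tk$ for $t\le b$.

By uniqueness of finite-energy solutions, $\psi(b)=\phi(\tH)g$, and the periodization of $\psi(b)$ is $\phi(H)g$. Pairing with $z$ proves \eqref{eq:local}.

For $u\in\Ran P_\Lambda$, take $z=\phi(H)^{-1}u$ and expand the right side of \eqref{eq:local} in the eigenfunctions of $\tH$. The first $N$ terms restrict to an element of $\VN(\kappa)$. The sum of the others has norm at most $\|z\|_{\tk}$. Thus $\|u-\Pi_Nu\|_\kappa\le\|z\|_{\tk}$. Both statements follow, the second because $\sum_\kappa\|z\|_{\tk}^2=R^d\|z\|^2$.
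\end{proof}

With \eqref{eq:weyl}, this gives the rate $e^{-cp}$. It does not show that a wider buffer helps, because $\Lambda$ decreases like $R^{-2}$. That gain comes from a different argument.

\begin{thm}\label{thm:approx}
There are constants $c,C_0>0$ such that, if $p\ge C_0R^3$ and $E=K^2/2$,
\[
\|(1-\Pi_N)P_E\|\le R^{-cp}.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:filter} with $\Lambda=K^2$ gives the bound $2R^{d/2}e^{-p/5}$. This suffices for $R$ below any fixed $R_0$. We may therefore assume $R\ge R_0\ge24^2$, with $R_0$ to be fixed at the end.

Center $\kappa$ at the origin. Let $g\in L^2(\kappa)$ be a unit vector orthogonal to $\VN(\kappa)$, extended by zero. Its spectral support for $\tH$ lies in $[K^2,\infty)$. On the cylinder $Z=\tk\times\real$ define
\[
G(\cdot,y)=\tfrac12\tH^{-1/2}e^{-|y|\tH^{1/2}}g .
\]
Then $G$ has finite energy, $\|G\|_Z\le1$, and $LG=g\otimes\delta_0$. The source is supported in the unit ball $B_1$. Put
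\[
s=R/16,\qquad\cA(t,t')=\{t<|X|<t'\},\qquad m(t)=\|G\|_{Z\setminus B_t},
\]
and note that $B_{8s}\subset Z$. We will show that $G$ decays like a high power of $|X|$.

\emph{Step 1: decay at the scale of the buffer.}
The spectral support of $g$ implies
\[
\|G\|_{Z\cap\{y>3s\}}\le e^{-Ks}\|G\|_{Z\cap\{y>2s\}}\le e^{-p/16}m(2s).
\]
Apply Lemma~\ref{lem:prop} at scale $s$, with $D=\cA(2,8)$, $D_1=\cA(3,4)$ and a ball $D_0\subset D\cap\{y>3\}$. This gives
\[
\|G\|_{\cA(3s,4s)}\le e^{CR^2-\alpha p/16}m(2s).
\]
Next use \eqref{eq:cacc} on $Z$, with a cutoff that vanishes on $B_{3s}$ and equals one outside $B_{4s}$. Multiplication by this cutoff preserves the boundary condition on $\partial Z$. We obtain
\begin{equation}\label{eq:outer}
m(4s)\le C\|G\|_{\cA(3s,4s)}\le e^{CR^2-\alpha p/16}m(2s).
\end{equation}

\emph{Step 2: transfer to all smaller scales.}
Let $\chi$ be supported in $\cA(2,6s)$ and equal to one on $\cA(3,5s)$. The function $L(\chi G)$ lives on two shells. Its norm is at most $C$ on $\cA(2,3)$ and at most $Cm(4s)$ on $\cA(5s,6s)$. Apply Lemma~\ref{lem:carleman} with $\tau\ge0$. Since $R^2\log^2R\le CR^3$, we get
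\[
\|G\|_{\cA(2s,4s)}\le e^{CR^3}\Bigl[\Bigl(\frac3{2s}\Bigr)^{\tau}+3^\tau m(4s)\Bigr].
\]
Add $m(4s)$ to both sides and use \eqref{eq:outer}:
\[
m(2s)\le e^{CR^3}\bigl[(24/R)^{\tau}+3^\tau e^{-\alpha p/16}m(2s)\bigr].
\]
Choose $\tau=\alpha p/(32\log3)$. If $C_0$ is large enough, the last term is at most $m(2s)/2$. Since $24/R\le R^{-1/2}$, we conclude that
\begin{equation}\label{eq:Gsmall}
m(2s)\le e^{Cp}R^{-c_1p},\qquad c_1=\alpha/(64\log3).
\end{equation}

\emph{Step 3: duality.}
For $u\in\Ran P_E$, the function $U(\cdot,y)=\cosh(yH^{1/2})u$ solves $LU=0$ in $Z$. Take $\chi$ supported in $B_{3s}$ and equal to one on $B_{2s}$. Then $L(\chi U)$ vanishes on $B_{2s}$, and
\[
|(g,u)_\kappa|=|(G,L(\chi U))_Z|\le Cm(2s)\|U\|_{\tk\times(-R,R)} .
\]
The supremum of the left side over all admissible $g$ is $\|u-\Pi_Nu\|_\kappa$. Moreover,
\[
\sum_\kappa\|U\|_{\tk\times(-R,R)}^2=R^d\|U\|_{\Omega\times(-R,R)}^2\le2R^{d+1}e^{2p}\|u\|^2 .
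\]
With \eqref{eq:Gsmall} this gives $\|u-\Pi_Nu\|\le e^{Cp}R^{-c_1p}\|u\|$, where $C$ does not depend on $R_0$. It remains to choose $R_0$ with $c_1\log R_0\ge2C$.
\end{proof}

\subsection{A priori estimates of eigenvalues, eigenfunctions and density matrices}

We now turn to the computed quantities. In a large system the eigenvalues are closely spaced, so we compare operators rather than individual eigenspaces. The trace norm is denoted by $\|\cdot\|_{\rm tr}$.

\begin{thm}\label{thm:main}
There are constants $c,C_0>0$, depending only on $d$, $M$ and $q_1$, with the following property. Assume \eqref{eq:V}, \eqref{eq:penalty} and $p=N^{1/d}\ge C_0R^3$. Put $E_*=cp^2/R^2$.
\begin{enumerate}
\item[(i)] For every $j$ with $\min\{\lambda_j,\lambda_{j,N}\}\le E_*$,
\[
|\lambda_j-\lambda_{j,N}|\le R^{-cp}.
\]
\item[(ii)] Let $H_Nu_N=\lambda u_N$, with $\|u_N\|=1$ and $\lambda\le E_*$, and let $0<\eta\le1$. There is a function $u$ in the spectral subspace of $H$ for $(\lambda-\eta,\lambda+\eta)$ such that
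\[
\tnorm{u-u_N}\le\eta^{-1}R^{-cp}.
\]
\item[(iii)] Let $\beta>0$, and let $f$ be a $1$-Lipschitz function on $[1,\infty)$ with $|f(\lambda)|\le e^{-\beta\lambda}$. Then
\[
|\Omega|^{-1}\|f(H)-f(H_N)\|_{\rm tr}\le C_\beta R^{-c_\beta p},
\]
where $c_\beta,C_\beta>0$ depend only on $d$, $M$, $q_1$ and $\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E=K^2/2$, $P=P_E$ and $Q=1-P$. Fixed powers of $p$, and hence of $E$, can be absorbed into $R^{-cp}$ by decreasing $c$ and increasing $C_0$.

\emph{Step 1: approximation in the DG norm.}
Let $u\in\Ran P$ and $e=u-\Pi_Nu$. Theorem~\ref{thm:approx} and Proposition~\ref{prop:inverse} give
\[
\|e\|\le R^{-cp}\|u\|,\qquad\|e\|_{H^2(\cK)}\le C(E+p^q)\|u\| .
\]
The trace and interpolation inequalities on the unit cube give
\[
\|e\|_{H^1(\kappa)}^2+\|e\|_{\partial\kappa}^2+\|\nabla e\|_{\partial\kappa}^2\le C\|e\|_\kappa^{1/2}\|e\|_{H^2(\kappa)}^{3/2}.
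\]
Sum over $\kappa$, using H\"older's inequality and \eqref{eq:penalty}. We find a number $\eps=R^{-c'p}$, with $c'>0$, such that
\[
\tnorm{u-\Pi_Nu}_+\le\eps\|u\|,\qquad u\in\Ran P .
\]

Let $T=H^{-1}$. The function $z=TQg$ has no jumps, and we approximate it by zero. Since $\gamma_\kappa\ge p\ge E^{1/2}$,
\[
\tnorm z_+^2\le\|z\|_{H^1}^2+Cp^{-1}\|z\|_{H^1}\|z\|_{H^2}\le CE^{-1}\|Qg\|^2 .
\]

\emph{Step 2: comparison of the inverses.}
Put $T_N=H_N^{-1}\Pi_N$ and $\cE=T-T_N$. By Lemma~\ref{lem:coercive}, $a(\cE g,v)=0$ for all $v\in\VN$. C\'ea's argument and Step~1 give
\begin{equation}\label{eq:cea}
\tnorm{\cE g}_+\le C\inf_{v\in\VN}\tnorm{Tg-v}_+\le C\bigl(\eps\|Pg\|+E^{-1/2}\|Qg\|\bigr).
\end{equation}
In particular $\|\cE P\|\le C\eps$. Consistency and Galerkin orthogonality also give $(\cE g,g)=a(Tg,\cE g)=a(\cE g,\cE g)$. Hence, for a constant $C_*$,
\begin{equation}\label{eq:order}
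(T-C_*\eps^2)P-C_*E^{-1}Q\ \le\ T_N\ \le\ (T+C_*\eps^2)P+(1+C_*)E^{-1}Q .
\end{equation}
Set $E'=E/(2+2C_*)$. We may assume that $E_*\le E'$, $E'\ge2$ and $C_*\eps^2\le1/(2E)$.

\emph{Step 3: eigenvalues.}
By \eqref{eq:order} and the min-max principle,
\[
\lambda_{j,N}^{-1}\le\max\bigl\{\lambda_j^{-1}+C_*\eps^2,\ (2E')^{-1}\bigr\},\qquad
\lambda_{j,N}^{-1}\ge\lambda_j^{-1}-C_*\eps^2\quad\text{if }\lambda_j\le E .
\]
Suppose that $\lambda_j\le E'$ or $\lambda_{j,N}\le E'$. In both cases the maximum equals its first argument and $\lambda_j\le E$. Then $\lambda_{j,N}\le2E$, and $|\lambda_j-\lambda_{j,N}|\le2C_*E^2\eps^2$. This proves (i).

\emph{Step 4: eigenfunctions.}
Let $\widehat P$ be the spectral projector of $H_N$ for $[1,E']$, and let $Y=H_N\widehat P$. Then $\|Y\|\le E'$, $Y=\widehat PY$ and $\widehat P=T_NY$. Since $QT_NP=-Q\cE P$,
\[
Q\widehat P=(QT_NQ)(Q\widehat P)Y-Q\cE PY .
\]
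By \eqref{eq:order}, $0\le QT_NQ\le(2E')^{-1}$. The first term on the right therefore has norm at most $\frac12\|Q\widehat P\|$, and
\begin{equation}\label{eq:QP}
\|Q\widehat P\|\le CE\eps .
\end{equation}

For $u_N$ as in (ii), put $z=\lambda Tu_N$. Then $z-u_N=\lambda\cE u_N$ and $(H-\lambda)z=\lambda(u_N-z)$. By \eqref{eq:cea} and \eqref{eq:QP},
\[
\tnorm{z-u_N}\le CE^2\eps,\qquad\|(H-\lambda)z\|\le CE^3\eps .
\]
Let $u$ be the spectral projection of $z$ for $(\lambda-\eta,\lambda+\eta)$. For $t\ge1$ outside this interval, $t^{1/2}\le CE\eta^{-1}|t-\lambda|$. Hence $\|z-u\|_{H^1}\le CE^4\eps/\eta$. Since $z-u$ has no jumps, this proves (ii).

\emph{Step 5: density matrices.}
Let $\vartheta$ equal one on $[0,E'/2]$, vanish on $[E',\infty)$, and be linear in between. By \eqref{eq:count}, replacing $f$ by $\vartheta f$ changes $f(H)$ and $f(H_N)$ by at most $C_\beta|\Omega|e^{-\beta E'/4}$ in trace norm. This is small enough, because $E'\ge cpR\ge cp\log R$.

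Put $h(t)=(\vartheta f)(1/t)$ for $0<t\le1$, and $h(0)=0$. The function $h$ is bounded by one and has Lipschitz constant at most $CE^2$. We have
\[
h(T)-h(T_N)=\bigl(h(T)-h(T_N)\bigr)P-h(T_N)\widehat PQ .
\]
For a normalized eigenfunction $u_j\in\Ran P$ of $H$, the spectral theorem for $T_N$ gives
\[
\|(h(T)-h(T_N))u_j\|\le CE^2\|(\lambda_j^{-1}-T_N)u_j\|=CE^2\|\cE u_j\|\le CE^2\eps .
\]
By \eqref{eq:count}, the ranks of $P$ and $\widehat P$ are at most $C|\Omega|E^{d/2}$. Together with \eqref{eq:QP}, this yields
\[
\|h(T)-h(T_N)\|_{\rm tr}\le C|\Omega|E^{2+d/2}\eps ,
\]
which proves (iii).
\end{proof}

\begin{remark}
Up to a constant factor, (iii) applies to the Fermi--Dirac function, and so it covers metals at positive temperature. The trace norm controls the $L^1$ error of the electron density. Insulators at zero temperature are covered too. By (i), a fixed gap at the Fermi level persists for $H_N$ when $N$ is large. The step function can then be replaced by a Lipschitz function, with constants depending on the gap and the Fermi level.
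\end{remark}

\subsection{Lower bounds}

The upper bounds are already sharp for a constant potential.

\begin{thm}\label{thm:lower}
Let $V\equiv2$ and $p\ge2$. There is a constant $C$, depending only on $d$, such that the following holds.
\begin{enumerate}
\item[(i)] If $\ell=4R$, there is a normalized eigenfunction $u$ of $H$, with eigenvalue at most $3$, such that $\|u-\Pi_Nu\|\ge R^{-Cp}$.
\item[(ii)] Let $\ell=11\lfloor p\rfloor$, and let $\mathbb W=\bigoplus_\kappa\mathbb W(\kappa)$ for arbitrary subspaces $\mathbb W(\kappa)\subset L^2(\kappa)$ of dimension at most $N$. There is a normalized eigenfunction $u$ of $H$, with eigenvalue at most $3$, such that $\dist(u,\mathbb W)\ge p^{-Cp}$.
\end{enumerate}
\end{thm}

\begin{proof}
We complexify the spaces and take a real or imaginary part at the end. We use the inequality $|e^{i\theta}-1|\ge2|\theta|/\pi$ for $|\theta|\le\pi$.

(i) Let $u=e^{i\pi x_1/(2R)}$. For each of the three boundary conditions, a function $v\in\VN(\kappa)$ is, in the variable $x_1$, a combination of the $e^{i\pi kx_1/R}$ with $|k|\le m$. Here $m$ is an integer with $1\le m\le Cp$. Let $S$ be the translation in $x_1$ by $t=1/(4m+2)$, and set
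\[
D=\prod_{|k|\le m}\bigl(S-e^{i\pi kt/R}\bigr).
\]
Then $Dv=0$. The $j$-th smallest of the numbers $|k-\frac12|$ is at least $j/4$, so
\[
|Du|\ge\prod_{|k|\le m}\frac{2t}R\,\Bigl|k-\frac12\Bigr|\ge\Bigl(\frac t{2R}\Bigr)^{2m+1}(2m+1)!\ge(4eR)^{-2m-1}.
\]
The operator $D$ shifts by at most $1/2$, and the moduli of its coefficients sum to at most $2^{2m+1}$. Integrating $|D(u-v)|^2$ over half of $\kappa$ gives $\|u-v\|_\kappa\ge2^{-1/2}(8eR)^{-2m-1}$. Now sum over the elements.

(ii) Let $m=\lfloor p\rfloor$, and let $e_k=e^{2\pi ik\cdot x/\ell}$ for $k\in\{0,\dots,m\}^d$. These are $(m+1)^d>N$ eigenfunctions with eigenvalues at most $3$. On each element there is a combination $w=\sum_kc_ke_k$, with $\sum_k|c_k|^2=1$, that is orthogonal to $\mathbb W(\kappa)$. Consequently,
\[
\|w\|_\kappa^2\le\sum_k\dist_{L^2(\kappa)}(e_k,\mathbb W(\kappa))^2 .
\]

Let $S_l$ be the translation in $x_l$ by $t=1/(2m)$. The operator
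\[
\prod_{l=1}^d\ \prod_{0\le j\le m,\ j\ne k_l}\bigl(S_l-e^{2\pi ijt/\ell}\bigr)
\]
annihilates all our exponentials except $e_k$. It multiplies $e_k$ by a number of modulus at least $(2/(m\ell))^{dm}$. As in (i), we deduce that $|c_k|\le2^{d/2}(m\ell)^{dm}\|w\|_\kappa$ for every $k$. Hence $\|w\|_\kappa\ge p^{-Cp}$. Summing over $\kappa$ and averaging over $k$, we find a $k$ with $\dist(e_k,\mathbb W)\ge p^{-Cp}\|e_k\|$.
\end{proof}

For an eigenpair $(\lambda,u)$ with $\|u\|=1$, we have $\|f(H)-f(H_N)\|_{\rm tr}\ge|f(\lambda)|\,\|u-\Pi_Nu\|$. The lower bounds therefore apply to density matrices as well.

\begin{cor}[Optimality]\label{cor:optimal}
Fix $M\ge2$ and $E\ge3$. Let $N(\eps)$ be the least $N$ with the following property. For every $\ell$ and every $V$ satisfying \eqref{eq:V}, there are spaces $\mathbb W(\kappa)\subset L^2(\kappa)$ of dimension at most $N$ such that $\dist(u,\mathbb W)\le\eps\|u\|$ for all $u\in\Ran P_E$. Then
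\[
N(\eps)\asymp\Bigl(\frac{\log(1/\eps)}{\log\log(1/\eps)}\Bigr)^{d}\qquad\text{as }\eps\to0 .
\]
The ALB spaces attain this order when $R$ is the largest odd integer with $C_0R^3\le N^{1/d}$. For this choice, the errors in Theorem~\ref{thm:main} decay like $\exp(-cN^{1/d}\log N)$.
\end{cor}

\begin{proof}
With this $R$ and large $N$, we have $\log R\ge c\log p$, and $K^2\to\infty$. Theorems~\ref{thm:approx} and~\ref{thm:main} give the upper bounds. Theorem~\ref{thm:lower}(ii) gives the lower bound.
\end{proof}

In particular, for fixed $E$ the $(N+1)$-st singular value of $\mathbf 1_\kappa P_E$ is at most $C\exp(-cN^{1/d}\log N)$, uniformly in the size of the system. This proves the low-rank property on which the globally constructed basis of \cite{LiLin} relies.

\section{Kohn--Sham equations}\label{sec:KS}

Let $d=3$. Fix $\Omega$, an electron number $n_e>0$ and an inverse temperature $\beta>0$. In this section, constants may depend on all the data of the model, but not on $N$ or $R$. On the set
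\[
\cD=\Bigl\{\rho\in L^1(\Omega):\ \rho\ge0,\ \int_\Omega\rho=n_e\Bigr\}
\]
define the effective potential
\[
V[\rho]=V_{\rm ext}+v_{\rm C}*\rho+v_{\rm xc}(\rho).
\]
Here $v_{\rm C}$ is the periodic Coulomb kernel, and $V_{\rm ext}\in\cM$. The all-electron potential $V_{\rm ext}=-\sum_iZ_iv_{\rm C}(\cdot-x_i)$ is an example. We assume that $v_{\rm xc}:[0,\infty)\to\real$ is real analytic on $(0,\infty)$ and satisfies
\[
|v_{\rm xc}(s)-v_{\rm xc}(t)|\le C|s-t|^{1/3}.
\]
The Dirac exchange potential has these properties.

Minkowski's inequality gives $\|v_{\rm C}*\rho\|_\cM\le C\|\rho\|_{L^1}$. Together with the embedding $L^3\subset\cM$, this shows that
\begin{equation}\label{eq:holder}
\|V[\rho]\|_\cM\le C,\qquad\|V[\rho]-V[\rho']\|_\cM\le C\|\rho-\rho'\|_{L^1}^{1/3},\qquad\rho,\rho'\in\cD .
\end{equation}
After adding one constant to $V_{\rm ext}$, all these potentials satisfy \eqref{eq:V} with the same $M$. This includes the potentials generated by discontinuous DG densities.

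Let $f_\mu(\lambda)=(1+e^{\beta(\lambda-\mu)})^{-1}$. For $V\in\cM$, let $\Phi(V)$ be the density of the operator $f_\mu(-\Delta+V)$, where $\mu$ is chosen so that the trace equals $n_e$. The Kohn--Sham map and the set of Kohn--Sham densities are
\[
F(\rho)=\Phi(V[\rho]),\qquad\cS=\{\rho\in\cD:F(\rho)=\rho\}.
\]
For $N>n_e$, define $F_N(\rho)$ in the same way from $H_N$. The basis and the penalties, subject to \eqref{eq:penalty}, are rebuilt from $V[\rho]$ for each $\rho$.

The map $F_N$ can be discontinuous where local eigenvalues cross, so it need not have an exact fixed point. We therefore estimate the error in terms of the self-consistency residual, which is also the stopping criterion in \cite{LLYE}.

\begin{lem}\label{lem:analytic}
The map $\Phi:\cM\to C^{1/2}(\Omega)$ is real analytic and is bounded on bounded sets. Its values are strictly positive functions.
\end{lem}

\begin{proof}
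Fix $V_0$ and $\mu_0$, and shift both so that $H_0=-\Delta+V_0\ge1$. Let $\Gamma$ be the boundary of the region
\[
\operatorname{Re}z>0,\qquad|\operatorname{Im}z|<\tfrac\pi{2\beta}+(\operatorname{Re}z-\mu_0-1)_+ .
\]
For complex $\mu$ near $\mu_0$, the function $f_\mu$ is holomorphic near the closed region and decays exponentially there. The operators $(z-H_0)^{-1}:L^2\to H^2$ are uniformly bounded for $z\in\Gamma$. A Neumann series therefore shows that $H^{-1}:L^2\to H^2$ and
\[
H^2f_\mu(H)=\frac1{2\pi i}\int_\Gamma z^2f_\mu(z)(z-H)^{-1}\,dz:\ L^2\to L^2
\]
depend analytically on $(V,\mu)$ near $(V_0,\mu_0)$.

Define $k_x\in L^2$ by $(H^{-1}\phi)(x)=\int k_x\phi$. Since $H^2(\Omega)\subset C^{1/2}(\Omega)$, the function $x\mapsto k_x$ belongs to $C^{1/2}(\Omega;L^2)$ and depends analytically on $V$. The density of $f_\mu(H)$ at $x$ is $\int k_x\,H^2f_\mu(H)k_x$. It is thus analytic in $(V,\mu)$ with values in $C^{1/2}$. For real $(V,\mu)$ it is strictly positive, because $k_x\ne0$.

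Since $\partial_\mu\Tr f_\mu(H)>0$, the Fermi level is an analytic function of $V$. On a bounded set of potentials, after a common shift, $\frac34(1-\Delta)\le H\le C(1-\Delta)$. The Fermi level is therefore bounded. The formula for the density then gives a uniform bound in $C^{1/2}$.
\end{proof}

\begin{thm}\label{thm:KS}
The set $\cS$ is nonempty. There are constants $c,C,C_0>0$ and $\theta\in(0,1]$ such that, for $p=N^{1/3}\ge C_0R^3$ and every $\rho\in\cD$,
\begin{align}
\|F(\rho)-F_N(\rho)\|_{L^1}&\le CR^{-cp},\label{eq:KS1}\\
\dist_{L^1}(\rho,\cS)&\le C\bigl(\|\rho-F_N(\rho)\|_{L^1}+R^{-cp}\bigr)^\theta .\label{eq:KS2}
\end{align}
\end{thm}

By \eqref{eq:KS1}, every exact solution has an exponentially small discrete residual. By \eqref{eq:KS2}, every density with an exponentially small discrete residual is exponentially close to an exact solution.

\begin{proof}
Let $\mathcal C$ be the closure of $F(\cD)$ in $C(\Omega)$. By \eqref{eq:holder} and Lemma~\ref{lem:analytic}, $F$ is continuous from $\cD$ to $C(\Omega)$, and $\mathcal C$ is a compact subset of $\cD$. Schauder's theorem shows that $\cS\ne\emptyset$. Clearly $\cS\subset\mathcal C$.

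\emph{Step 1: consistency.}
Let $\mu$ and $\mu_N$ be the exact and discrete Fermi levels for $V[\rho]$. Since $\mu$ is bounded uniformly in $\rho$, Theorem~\ref{thm:main}(iii) gives
\[
\|f_\mu(H)-f_\mu(H_N)\|_{\rm tr}\le CR^{-cp}.
\]
Because $f_\mu$ is monotone in $\mu$,
\[
\|f_{\mu_N}(H_N)-f_\mu(H_N)\|_{\rm tr}=|n_e-\Tr f_\mu(H_N)|\le CR^{-cp}.
\]
This proves \eqref{eq:KS1}.

\emph{Step 2: stability on $\mathcal C$.}
We claim that, for some $\theta_1\in(0,1]$,
\begin{equation}\label{eq:loj}
\dist_{C(\Omega)}(\rho,\cS)\le C\|\rho-F(\rho)\|_{C(\Omega)}^{\theta_1},\qquad\rho\in\mathcal C .
\end{equation}
By compactness, it suffices to prove this near a point $\rho_*\in\cS$. We reduce to finite dimensions, in the manner of Simon \cite{Simon}. We then use the {\L}ojasiewicz inequality \cite{BM}: a real analytic map $\phi$ between finite-dimensional spaces, with $\phi(0)=0$, satisfies $\dist(y,\phi^{-1}(0))\le C|\phi(y)|^{\theta_1}$ near $0$ for some $\theta_1\in(0,1]$.

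Since $\rho_*>0$, the formula for $F$ defines an analytic map from a neighborhood of $\rho_*$ in $C(\Omega)$ into $C^{1/2}(\Omega)$. Its fixed points have mass $n_e$ and so belong to $\cS$. Put $\Psi(\rho)=\rho-F(\rho)$. The operator $F'(\rho_*)$ is compact on $C(\Omega)$. Hence there is a finite-rank operator $J$ such that $\Psi'(\rho_*)+J$ is invertible. The map
\[
\Xi(\rho)=\Psi(\rho)+J(\rho-\rho_*)
\]
is then an analytic diffeomorphism near $\rho_*$, with $\Xi(\rho_*)=0$. For small $y\in\Ran J$ define
\[
\phi(y)=\Psi(\Xi^{-1}(y))=y-J(\Xi^{-1}(y)-\rho_*)\in\Ran J .
\]

Given $\rho$ near $\rho_*$, take $y=J(\rho-\rho_*)$. Since $\Xi(\rho)-y=\Psi(\rho)$,
\[
\|\rho-\Xi^{-1}(y)\|_{C(\Omega)}+\|\phi(y)\|_{C(\Omega)}\le C\|\Psi(\rho)\|_{C(\Omega)} .
\]
The map $\Xi^{-1}$ is locally Lipschitz and sends the zeros of $\phi$ into $\cS$. The {\L}ojasiewicz inequality for $\phi$ now gives \eqref{eq:loj}.

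\emph{Step 3: general densities.}
Let $\rho\in\cD$, $\rho'=F(\rho)\in\mathcal C$ and $r=\|\rho-\rho'\|_{L^1}$. The set $V[\mathcal C]$ is compact in $\cM$, and $\Phi$ is locally Lipschitz. For small $r$, \eqref{eq:holder} therefore gives
\[
\|\rho'-F(\rho')\|_{C(\Omega)}=\|\Phi(V[\rho])-\Phi(V[\rho'])\|_{C(\Omega)}\le Cr^{1/3}.
\]
By \eqref{eq:loj}, $\dist_{L^1}(\rho,\cS)\le Cr^{\theta}$ with $\theta=\theta_1/3$. For $r$ bounded away from zero the same inequality is trivial, because $\cD$ is bounded. Finally, \eqref{eq:KS1} gives $r\le\|\rho-F_N(\rho)\|_{L^1}+CR^{-cp}$, which proves \eqref{eq:KS2}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The ALB method converges at the rate $\exp(-cN^{1/d}\log R)$ for potentials as singular as the Coulomb potential, uniformly in the size of the system. A penalty polynomial in $N$ is sufficient. The order of the rate is the same for periodic, Dirichlet and Neumann conditions on the extended element. With a slowly growing buffer, the method attains the best worst-case rate possible for any basis with $N$ functions per element. Exponential convergence persists for the self-consistent Kohn--Sham problem at positive temperature.

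The analysis assumes exact local eigenfunctions and exact integration, and it does not cover nonlocal pseudopotentials. Apart from Theorem~\ref{thm:filter}, the estimates are asymptotic in $N$, and the constants $c$, $C_0$ and $q$ have not been optimized. Optimality refers to the number of basis functions and not to the cost of computing them. The constants in the nonlinear estimate \eqref{eq:KS2} may depend on the size of the system. Making them uniform under a physical stability condition is a natural next problem.

\end{document}
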